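\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wM}{\widetilde{\mathcal{M}}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lieh}{\mathfrak{h}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\liem}{\mathfrak{m}}
\newcommand{\liep}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
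\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title[Fixed points in Higgs bundle moduli spaces]
{Fixed points in Higgs bundle moduli spaces:\\ an elementary proof of the
Garc\'{\i}a-Prada--Ramanan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected complex semisimple Lie group with centre $Z$, and let
$\cM(G)$ be the moduli space of $G$-Higgs bundles on a compact Riemann
surface. Garc\'{\i}a-Prada and Ramanan described the fixed points in $\cM(G)$
of a finite order element of $H^1(X,Z)\rtimes\Out(G)\times\C^*$ by means of
reductions of structure group. We give a short proof of their theorem. The
adjoint bundle of a simple fixed point has an automorphism of finite order. A
linear ordinary differential equation, obtained by averaging, gives local
frames in which this automorphism is constant, and these frames form the
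reduction. The proof needs no invariant theory of twisted conjugation, no
non-abelian group cohomology and no Hitchin--Kobayashi correspondence.
\end{abstract}

\maketitle

\section{Introduction}

Fix a compact connected Riemann surface $X$ with canonical bundle $K$, and a
connected complex semisimple Lie group $G$ with Lie algebra $\lieg$ and centre
$Z$. Following Hitchin \cite{hitchin}, one forms a $G$-Higgs bundle
$(E,\varphi)$ from a holomorphic principal $G$-bundle $E$ and a holomorphic
section $\varphi$ of $E(\lieg)\otimes K$. An element $(\alpha,a)$ of
$H^1(X,Z)\rtimes\Out(G)$ with $(\alpha,a)^n=1$ and an $n$th root of unity
$\zeta$ determine an automorphism
$$
\iota:(E,\varphi)\longmapsto (a(E)\otimes\alpha,\;\zeta\, a(\varphi))
$$
of the moduli space $\cM(G)$ of semistable $G$-Higgs bundles.

The fixed points of $(E,\varphi)\mapsto(E,\zeta\varphi)$ were studied by
Hitchin \cite{hitchin} for $\SL(2,\C)$ and $\zeta=-1$, and by Simpson
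\cite{simpson-katz} for vector bundles. The general case is the main theorem
of Garc\'{\i}a-Prada and Ramanan \cite[Theorem 6.10]{GR}. To each lift
$\theta\in\Aut(G)$ of $a$ with $\theta^n=1$ they attach the group $G_\theta$
of elements fixed by $\theta$ modulo $Z$. They consider $G_\theta$-bundles
whose associated $Z$-bundle is $\alpha$, with a Higgs field in an eigenspace
of $\theta$. Their theorem says that the polystable objects of this kind give
fixed points of $\iota$, and that every stable and simple fixed point arises
in this way.

Their proof has two substantial ingredients. The first is a theory of twisted
automorphisms of principal bundles. Such an automorphism gives a map from $X$
to the GIT quotient of $G$ by twisted conjugation. This map is constant
because $X$ is projective, and the closedness of semisimple classes in a
disconnected group then singles out one orbit. The second ingredient is the
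Hitchin--Kobayashi correspondence. It is applied twice, to pairs with the
possibly disconnected group $G_\theta$ and to $G$-Higgs bundles, in order to
map the moduli spaces of pairs to $\cM(G)$. Later work of Barajas, Basu and
Garc\'{\i}a-Prada \cite{barajas,BBG,BG} extends the theorem to finite groups,
using non-abelian cohomology with coefficients in $G/Z$. In an analogue for
involutions of multiplicative Higgs bundles, Gallego and Garc\'{\i}a-Prada
\cite{GG} obtain the single orbit from the finiteness of the set of classes of
involutions.

In this paper we prove the theorem without any of these tools. The twists by
$a$ and $\alpha$ disappear on the adjoint bundle: an isomorphism between
$(E,\varphi)$ and its transform gives an ordinary automorphism $T$ of the Lie
algebra bundle $E(\lieg)$, and $T^n=1$ if $(E,\varphi)$ is simple. In a local
frame, the Leibniz rule then gives
$$
T'=[B,T],\qquad\text{where}\quad B=\frac1n\sum_{j=0}^{n-1}(T^j)'\,T^{-j}.
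$$
So we can make $T$ constant by solving a linear differential equation. The
constant is $\theta$. In the new frames, the equations satisfied by the
isomorphism say exactly that the transition functions lie in $G_\theta$, that
the associated $Z$-bundle is $\alpha$, and that $\varphi$ lies in the
eigenspace. This handles all $a$, $\alpha$ and $\zeta$ at once. To map the
moduli spaces of pairs to $\cM(G)$, it is enough to know that extension of
structure group preserves semistability. We deduce this from the same
differential equation, applied to the most destabilising filtration of
$E(\lieg)$.

Several of the ideas are borrowed. Obtaining the reduction as a level set of
an equivariant function is the idea of \cite{GR}. The rigidity of finite order
elements under conjugation is classical (see Weil \cite{weil}), and our
differential equation is a relative of Kato's equation for a family of
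projections \cite[II.4.2]{kato}. The most destabilising filtration is a form
of the Harder--Narasimhan reduction, due for Higgs bundles to Dey and
Parthasarathi \cite{DP}. We prove what we need about it by the convexity
method of Kempf \cite{kempf} and Behrend \cite{behrend} (see also
\cite{heinloth}). Using its uniqueness to make it invariant is a standard
device, as in \cite{RR}. Apart from the existence of the moduli spaces in the
statement, we assume only textbook facts on semisimple groups and on bundles
over curves.

We proceed as follows. Section \ref{lie} fixes the Lie-theoretic notation, and
Section \ref{adjoint} contains the differential equation. In Section
\ref{higgs} we recall the stability conditions and compare them. The main
result, Theorem \ref{main}, is proved in Section \ref{fixed}. Section
\ref{example} illustrates the argument for $\SL(r,\C)$. Statements in
\cite{GR} are numbered as in the arXiv version.

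\section{Automorphisms of $G$ and filtrations of its Lie algebra}\label{lie}

\subsection{Subgroups defined by an automorphism}\label{subgroups}

We regard $\Aut(G)$ as a subgroup of $\Aut(\lieg)$, so that the inner
automorphism $\Int(g)$ becomes $\Ad(g)$. Let $\Aut_n(G)$ be the set of
$\theta\in\Aut(G)$ with $\theta^n=1$. For $a\in\Out(G)$, let $\cl_n^{-1}(a)$
be the set of $\Int(G)$-conjugacy classes of lifts of $a$ to $\Aut_n(G)$.

Given $\theta\in\Aut_n(G)$ and an $n$th root of unity $\zeta$, put
$c(g)=g\,\theta(g)^{-1}$ and
$$
G^\theta=c^{-1}(1),\qquad G_\theta=c^{-1}(Z),\qquad
\liem=\{v\in\lieg\;:\;\zeta\,\theta(v)=v\}.
$$
Since $c(gh)=g\,c(h)\,\theta(g)^{-1}$, the map $c:G_\theta\to Z$ is a
homomorphism. Its kernel $G^\theta$ is open in $G_\theta$ because $Z$ is
finite. Since $\theta\Ad(g)\theta^{-1}=\Ad(\theta(g))$, we have
\begin{equation}\label{centraliser}
G_\theta=\{g\in G\;:\;\Ad(g)\text{ commutes with }\theta\}.
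\end{equation}
In particular $G_\theta$ acts on $\liem$.

\subsection{Filtrations}

Call $s\in\lieg$ {\bf hyperbolic} if $\ad s$ is diagonalisable with real
eigenvalues. Put $|s|^2=\langle s,s\rangle$, where
$\langle\cdot,\cdot\rangle$ is the Killing form. For $\lambda\in\R$, let
$\lieg^s_\lambda$ be the sum of the eigenspaces of $\ad s$ with eigenvalue at
most $\lambda$. The stabiliser in $G$ of the filtration $\lieg^s_\bullet$ is a
parabolic subgroup $P_s$, with Lie algebra $\liep_s=\lieg^s_0$. Every
hyperbolic element is conjugate to an element of $\liea$, the real span of the
coroots in a fixed Cartan subalgebra. On $\liea$ the norm $|\cdot|$ is
Euclidean.

\begin{lemma}\label{mean}
If $\theta\in\Aut_n(G)$ preserves $\lieg^s_\bullet$, then this filtration is
also defined by a hyperbolic element fixed by $\theta$.
\end{lemma}

\begin{proof}
Each $\ad\theta^j(s)$ preserves the filtration and acts on its quotient of
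index $\lambda$ as the scalar $\lambda$. Hence so does $\ad\bar s$, where
$\bar s=\frac1n\sum_{j=0}^{n-1}\theta^j(s)$. As these scalars are distinct,
$\bar s$ is hyperbolic and defines the same filtration.
\end{proof}

\section{Finite order automorphisms of adjoint bundles}\label{adjoint}

From now on bundles, sections and reductions are holomorphic. In this section
$E$ is a principal $G$-bundle over $X$ and $V=E(\lieg)$. A point $e\in E_x$
defines an isomorphism of Lie algebras $e:\lieg\to V_x$, and we call it a
{\bf frame}. For an automorphism $T$ of the Lie algebra bundle $V$, put
$T_e=e^{-1}Te\in\Aut(\lieg)$. Then
\begin{equation}\label{frames}
T_{eg}=\Ad(g)^{-1}\,T_e\,\Ad(g).
\end{equation}

\begin{proposition}\label{constant}
Let $E_P\subset E$ be a reduction to a parabolic subgroup $P$, possibly $P=G$,
with Lie algebra $\liep$. Suppose that $T^n=1$, that $T$ preserves
$E_P(\liep)$, and that $T_{e_0}=\theta\in\Aut(G)$ for one frame $e_0\in E_P$.
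Then near every point of $X$ there is a section $e$ of $E_P$ with
$T_e\equiv\theta$. Consequently $\{e\in E_P: T_e=\theta\}$ is a reduction of
$E$ to $P\cap G_\theta$.
\end{proposition}

\begin{proof}
Take any section $e(z)$ of $E_P$ over a coordinate disc, and put
$$
A(z)=T_{e(z)},\qquad B=\frac1n\sum_{j\in\Z/n}(A^j)'A^{-j}.
$$
Each summand is a derivation of $\lieg$ preserving $\liep$. Derivations of
$\lieg$ are inner and $\liep$ is its own normaliser, so $B=\ad b$ for a
holomorphic function $b$ with values in $\liep$. The Leibniz rule gives
$$
(A^{j+1})'A^{-j-1}=A'A^{-1}+A\,\bigl((A^j)'A^{-j}\bigr)A^{-1}.
$$
Averaging over $j\in\Z/n$ we get $B=A'A^{-1}+ABA^{-1}$, that is, $A'=BA-AB$.
Let $p(z)\in P$ solve the linear equation $p'=bp$, $p(0)=1$. By
\eqref{frames},
$$
(T_{ep})'=\Ad(p)^{-1}\,(A'-BA+AB)\,\Ad(p)=0.
$$
Thus $T$ is constant along the section $ep$.

In particular, the $P$-conjugacy class $\{T_e:e\in(E_P)_x\}$ is a locally
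constant function of $x$. As $X$ is connected, it is everywhere the class of
$\theta$. Multiplying $ep$ by a constant in $P$ gives the required section.
The last assertion follows from \eqref{centraliser} and \eqref{frames}.
\end{proof}

\section{Higgs bundles and extension of structure group}\label{higgs}

In this section $\theta\in\Aut_n(G)$ and $\zeta^n=1$. We let $H$ be either
$G^\theta$ or $G_\theta$, with Lie algebra $\lieh$.

\subsection{Stability and moduli spaces}

An {\bf $(H,\zeta)$-Higgs bundle} $(F,\varphi)$ consists of a principal
$H$-bundle $F$ and a section $\varphi$ of $F(\liem)\otimes K$. For $\theta=1$
and $\zeta=1$ this is a $G$-Higgs bundle. The {\bf extension} of $(F,\varphi)$
is the $G$-Higgs bundle $(E,\varphi)$ with $E=F\times_HG$. We have
$F\subset E$, and we write $V=F(\lieg)=E(\lieg)$.

A hyperbolic $s\in\lieh$ and a reduction $F_\sigma$ of $F$ to $H\cap P_s$
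define a filtration of $V$ by the subbundles
$V_\lambda=F_\sigma(\lieg^s_\lambda)$. We say that $V_\bullet$ is
{\bf admissible} for $(F,\varphi)$ if it arises in this way and $\varphi$ is a
section of $V_0\otimes K$. Its {\bf norm} is $|s|$, which depends only on the
ranks of the $V_\lambda$. Its {\bf degree} is
\begin{equation}\label{degree}
\deg V_\bullet=\frac{i}{2\pi}\int_X\langle s,\Omega\rangle
=\sum_\lambda\lambda\deg(V_\lambda/V_{<\lambda})
=-\int_\R\deg V_\lambda\,d\lambda,
\end{equation}
where $\Omega$ is the curvature of any smooth connection on $F_\sigma$. The
second equality comes from computing the trace of $\ad s\,\ad\Omega$ on the
quotients $V_\lambda/V_{<\lambda}$. The third is summation by parts, using
$\deg V=0$.

\begin{definition}\label{stability}
The pair $(F,\varphi)$ is {\bf semistable} if all its admissible filtrations
have non-negative degree, and {\bf stable} if all those of non-zero norm have
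positive degree.
\end{definition}

A semistable pair is {\bf polystable} if its admissible filtrations of degree
zero come from reductions of the pair to Levi subgroups. All we use is that
stable implies polystable, and polystable implies semistable.

\begin{remark}
These are the conditions of \cite[Definitions 4.1 and 5.1]{GR}, with parameter
zero. Indeed, the hyperbolic elements of $\lieh$ are the $H$-conjugates of the
elements of $i\mathfrak u'$ used there, where $\mathfrak u'$ is a compact form
of $\lieh$. For $G$-Higgs bundles, testing antidominant characters is
equivalent, because \eqref{degree} is linear in $s$. For stability and
polystability of pairs, \cite{GR} omits some central directions from the test,
so a pair that is stable in our sense is also stable and polystable in theirs.
\end{remark}

As in \cite[Section 4.1]{GR}, $\cM(G)$ is the moduli space of semistable
$G$-Higgs bundles \cite{schmitt,simpson-moduli}. Each semistable $G$-Higgs
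bundle defines a point of it, and each point is represented by a polystable
one, unique up to isomorphism. A $G$-Higgs bundle is {\bf simple} if its
automorphism group is $Z$, and $\cM(G)_{ss}$ denotes the stable and simple
locus. We write $\cM(H,\zeta)$ for the moduli space of polystable
$(H,\zeta)$-Higgs bundles.

\subsection{Comparison of stability conditions}

\begin{lemma}\label{canonical}
Let $(E,\varphi)$ be a $G$-Higgs bundle which is not semistable. Among its
admissible filtrations of norm $1$ there is exactly one of least degree.
\end{lemma}

\begin{proof}
{\em Existence.} Let $\omega_i\in\liea$ be the fundamental coweights. After
conjugation, $s=\sum_{i\in I}t_i\omega_i$ with $t_i>0$, and then $P_s=P_I$
depends only on the set $I$. A reduction to $P_I$ whose adjoint bundle
contains $\varphi$ gives an admissible filtration for all $t_i\geq0$. Its
degree is $\sum t_id_i$, where $d_i$ is the degree for $s=\omega_i$. By
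\eqref{degree} the $d_i$ are integers, and they are bounded below because the
degrees of subbundles of $V$ are bounded above. A subset of $\Z^I$ that is
bounded below has finitely many minimal elements for the coordinatewise order
(Dickson's lemma). So only finitely many reductions need be considered, and
for each of them the minimum over $\{t_i\geq0,\ |s|=1\}$ exists by
compactness. Let $m<0$ be the least degree.

{\em Uniqueness.} Let $V_\bullet$ and $V'_\bullet$ both attain $m$, and let
$s,s'\in\liea$ define them. All our bundles are algebraic, by GAGA. By the
Bruhat decomposition, $G$ has finitely many orbits on $G/P_s\times G/P_{s'}$,
and each contains a pair $(\lieg^s_\bullet,\lieg^{ws'}_\bullet)$ with $w$ in
the Weyl group. Over the complement $X^\circ$ of a finite set,
$(V_\bullet,V'_\bullet)$ stays in one orbit. Replacing $s'$ by $ws'$, we may
therefore assume that the frames identifying $(V_\bullet,V'_\bullet)$ with
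$(\lieg^s_\bullet,\lieg^{s'}_\bullet)$ form a reduction $E_Q$ of
$E|_{X^\circ}$ to $Q=P_s\cap P_{s'}$.

List the joint eigenvalues $(\lambda_j,\lambda'_j)$ of $\ad s$ and $\ad s'$ so
that $\lambda_j+\lambda'_j$ is non-decreasing. The group $Q$ raises neither
eigenvalue, so it preserves the sum of the first $j$ joint eigenspaces. In
particular $Q\subset P_{s+s'}$. Thus $E_Q$ gives subbundles
$0=W_0\subset W_1\subset\cdots$ of $V$ and a reduction to $P_{s+s'}$. These
extend from $X^\circ$ to $X$, since flag varieties are projective. The
filtration $V''_\bullet$ defined by $s+s'$ is admissible, because
$\liep_s\cap\liep_{s'}\subset\liep_{s+s'}$. Its terms are among the $W_j$, so
$$
\deg V''_\bullet=\sum_j(\lambda_j+\lambda'_j)\,\delta_j,
\qquad\text{where}\quad\delta_j=\deg(W_j/W_{j-1}).
$$
The image of the sheaf $V_\lambda\cap W_j$ in $W_j/W_{j-1}$ has full rank if
$\lambda_j\leq\lambda$, and is zero otherwise. Hence
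$\deg V_\lambda\leq\sum_{\lambda_j\leq\lambda}\delta_j$. Integrating over
$\lambda$ and using $\sum\delta_j=0$, we get
$\sum\lambda_j\delta_j\leq\deg V_\bullet=m$. In the same way
$\sum\lambda'_j\delta_j\leq m$. By the minimality of $m$,
$$
m\,|s+s'|\leq\deg V''_\bullet\leq2m.
$$
So $|s+s'|\geq2$, and the unit vectors $s$ and $s'$ are equal. The two
filtrations therefore agree over $X^\circ$, and hence over $X$.
\end{proof}

\begin{proposition}\label{comparison}
Let $(E,\varphi)$ be the extension of an $(H,\zeta)$-Higgs bundle
$(F,\varphi)$.

(1) If $(E,\varphi)$ is stable or semistable, then so is $(F,\varphi)$.

(2) If $(F,\varphi)$ is semistable, then so is $(E,\varphi)$.
\end{proposition}

\begin{proof}
A filtration that is admissible for $(F,\varphi)$ is admissible for
$(E,\varphi)$. This gives (1).

For (2), suppose that $(E,\varphi)$ is not semistable, and let $V_\bullet$ be
the filtration of Lemma \ref{canonical}. By \eqref{centraliser} there is an
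automorphism $T$ of $V$ with $T_e=\theta$ for all $e\in F$. It satisfies
$T^n=1$ and $T\varphi=\zeta^{-1}\varphi$. If $V_\bullet$ is $\lieg^s_\bullet$
in the frame $eg$, where $e\in F$ and $g\in G$, then $TV_\bullet$ is
$\lieg^{\theta(s)}_\bullet$ in the frame $e\theta(g)$. So $TV_\bullet$ is also
admissible for $(E,\varphi)$, with the same norm and degree. By uniqueness,
$TV_\bullet=V_\bullet$.

Choose $e_0\in F$. By Lemma \ref{mean},
$e_0^{-1}V_\bullet=\lieg^s_\bullet$ for some hyperbolic $s\in\lieh$. The
frames of $E$ that identify $V_\bullet$ with $\lieg^s_\bullet$ form a
reduction $E_P$ to $P=P_s$. It contains $e_0$, and $T$ preserves
$E_P(\liep)=V_0$. By Proposition \ref{constant}, $\{e\in E_P:T_e=\theta\}$ is
a principal bundle over $X$. As $H$ is open in $G_\theta$, its non-empty
subset $F\cap E_P$ is open and closed, and so maps onto $X$. Hence
$F\cap E_P$ is a reduction of $F$ to $H\cap P_s$. It defines $V_\bullet$,
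which has negative degree, so $(F,\varphi)$ is not semistable.
\end{proof}

By (2), sending a pair to the point defined by its extension gives a map
$\cM(H,\zeta)\to\cM(G)$. We denote images under this map by a tilde.

\begin{remark}
This is the map of \cite[Propositions 5.7 and 5.8]{GR}. There the
Hitchin--Kobayashi correspondence shows in addition that the extension is the
polystable representative of its point. We neither use nor reprove that fact,
which has no effect on the map or on its image.
\end{remark}

\section{Fixed points in $\cM(G)$}\label{fixed}

In this section $\zeta^n=1$, and $(\alpha,a)\in H^1(X,Z)\rtimes\Out(G)$
satisfies $(\alpha,a)^n=1$. Explicitly,
\begin{equation}\label{order}
a^n=1,\qquad \alpha\,a(\alpha)\cdots a^{n-1}(\alpha)=1.
\end{equation}

We describe a Higgs bundle $(E,\varphi)$ by sections $e_i$ of $E$ over a cover
of $X$ by discs. These give transition functions $g_{ij}$, with
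$e_j=e_ig_{ij}$, and $\lieg$-valued forms $\varphi_i=e_i^{-1}\varphi$. Let
$(\alpha_{ij})$ be a cocycle representing $\alpha$, and let $\eta\in\Aut(G)$
be any lift of $a$. Then
$\iota(E,\varphi)=(a(E)\otimes\alpha,\zeta a(\varphi))$ is the Higgs bundle
with local data
\begin{equation}\label{action}
\bigl(\alpha_{ij}\,\eta(g_{ij}),\;\zeta\,\eta(\varphi_i)\bigr).
\end{equation}
Its isomorphism class does not depend on the choices. Its adjoint bundle is
identified with that of $E$ by $\eta$, and the admissible filtrations
correspond, so $\iota$ preserves stability. We also write $\iota$, or
$\iota(a,\alpha,\zeta)$, for the induced automorphism of $\cM(G)$.

For a $G_\theta$-bundle $F$, let $c(F)\in H^1(X,Z)$ be the class of the
$Z$-bundle associated to it by $c:G_\theta\to Z$.

\begin{proposition}\label{direct}
Let $\theta\in\Aut_n(G)$ lift $a$, and let $(E,\varphi)$ be the extension of a
$(G_\theta,\zeta)$-Higgs bundle $(F,\varphi)$ with $c(F)=\alpha$. Then
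$\iota(E,\varphi)\cong(E,\varphi)$.
\end{proposition}

\begin{proof}
Take the $e_i$ in $F$, and choose $\eta=\theta$ and
$\alpha_{ij}=c(g_{ij})$. Then \eqref{action} equals $(g_{ij},\varphi_i)$.
\end{proof}

\begin{proposition}\label{converse}
Let $(E,\varphi)$ be simple and isomorphic to $\iota(E,\varphi)$. Then it is
the extension of a $(G_\theta,\zeta)$-Higgs bundle $(F,\varphi)$ with
$c(F)=\alpha$, for some lift $\theta\in\Aut_n(G)$ of $a$.
\end{proposition}

\begin{proof}
An isomorphism is given by $G$-valued holomorphic functions $f_i$ such that
\begin{equation}\label{iso}
g_{ij}=\alpha_{ij}\,f_i\,\eta(g_{ij})\,f_j^{-1},\qquad
\varphi_i=\zeta\,\Ad(f_i)\,\eta(\varphi_i).
\end{equation}
Put $T_i=\Ad(f_i)\,\eta$. Applying $\Ad$ to the first equation removes
$\alpha_{ij}$ and gives $T_j=\Ad(g_{ij})^{-1}T_i\Ad(g_{ij})$. So there is an
automorphism $T$ of $E(\lieg)$ with $T_{e_i}=T_i$. A change of sections
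$e_i\mapsto e_ik_i$ replaces $f_i$ by $k_i^{-1}f_i\,\eta(k_i)$, and leaves $T$
unchanged.

{\em Step 1: $T^n=1$.} Write $\eta^n=\Int(h)$ and
$u_i=f_i\,\eta(f_i)\cdots\eta^{n-1}(f_i)\,h$, so that $T_i^n=\Ad(u_i)$. By
\eqref{order} there are $z_i\in Z$ with
$\alpha_{ij}\,\eta(\alpha_{ij})\cdots\eta^{n-1}(\alpha_{ij})=z_iz_j^{-1}$.
Applying \eqref{iso} $n$ times, and using $\zeta^n=1$, we obtain
$$
g_{ij}=(z_iu_i)\,g_{ij}\,(z_ju_j)^{-1},\qquad
\varphi_i=\Ad(z_iu_i)\,\varphi_i.
$$
So the $z_iu_i$ define an automorphism of $(E,\varphi)$, which induces $T^n$.
By simplicity it is central, and $T^n=1$.

{\em Step 2: the reduction.} Let $\theta$ be the value of one $T_i$ at one
point. It lies in $\Aut_n(G)$ and lifts $a$, say $\theta=\Ad(f)\,\eta$ with
$f\in G$. By Proposition \ref{constant} with $P=G$, after refining the cover
we may choose the $e_i$ so that $T_i\equiv\theta$ for all $i$. Then $f_i=w_if$
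with $w_i\in Z$, and \eqref{iso} becomes
$$
g_{ij}\,\theta(g_{ij})^{-1}=w_i\,\alpha_{ij}\,w_j^{-1},\qquad
\varphi_i=\zeta\,\theta(\varphi_i).
$$
The first equation says that the $g_{ij}$ define a $G_\theta$-bundle $F$ with
$c(F)=\alpha$. The second says that $\varphi$ is a section of
$F(\liem)\otimes K$.
\end{proof}

Let $\cM_\alpha(G_\theta,\zeta)\subset\cM(G_\theta,\zeta)$ be the locus where
$c(F)=\alpha$. In \cite{GR} it is written as the union of the
$\cM_\gamma(G_\theta,\zeta)$ over the classes
$\gamma\in H^1(X,G_\theta/G^\theta)$ that map to $\alpha$. Its image in
$\cM(G)$ depends only on the class $[\theta]\in\cl_n^{-1}(a)$, because
$F\mapsto Fg\subset E$ identifies the pairs for $\theta$ with those for
$\Ad(g)^{-1}\theta\Ad(g)$. We can now prove \cite[Theorem 6.10]{GR}.

\begin{theorem}\label{main}
Let $(\alpha,a)\in H^1(X,Z)\rtimes\Out(G)$ and $\zeta\in\C^*$ satisfy
$(\alpha,a)^n=1$ and $\zeta^n=1$. Then
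$$
\cM(G)_{ss}^{\iota(a,\alpha,\zeta)}\;\subset\;
\bigcup_{[\theta]\in\cl_n^{-1}(a)}\wM_\alpha(G_\theta,\zeta)
\;\subset\;\cM(G)^{\iota(a,\alpha,\zeta)}.
$$
\end{theorem}

\begin{proof}
The second inclusion is Proposition \ref{direct}. For the first, let
$(E,\varphi)$ be stable and simple, and suppose that its point is fixed. Then
$(E,\varphi)$ and $\iota(E,\varphi)$ are stable representatives of the same
point, so they are isomorphic. Proposition \ref{converse} gives a pair
$(F,\varphi)$ with $c(F)=\alpha$ and extension $(E,\varphi)$. It is stable by
Proposition \ref{comparison}(1), and so it lies in
$\cM_\alpha(G_\theta,\zeta)$.
\end{proof}

When $\alpha=1$ one may use $G^\theta$ in place of $G_\theta$. This is
\cite[Theorem 6.3]{GR}.

\begin{theorem}\label{untwisted}
Let $a\in\Out(G)$ and $\zeta\in\C^*$ satisfy $a^n=1$ and $\zeta^n=1$. Then
$$
\cM(G)_{ss}^{\iota(a,1,\zeta)}\;\subset\;
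\bigcup_{[\theta]\in\cl_n^{-1}(a)}\wM(G^\theta,\zeta)
\;\subset\;\cM(G)^{\iota(a,1,\zeta)}.
$$
\end{theorem}

\begin{proof}
For a $G_\theta$-bundle $F$, the covering $F/G^\theta$ of $X$ is a union of
components of the associated $Z$-bundle. So $F$ reduces to $G^\theta$ if and
only if $c(F)=1$. The preceding proof now applies with $H=G^\theta$.
\end{proof}

The theorems on cyclic Higgs bundles and on involutions,
\cite[Theorems 6.6 and 8.1--8.3]{GR}, are special cases. No exception is
needed for $\iota(1,1,1)$, since $\theta=1$ is allowed.

\begin{remark}
In \cite[Section 2.5]{GR} the eigenspace is labelled by $\theta(v)=\zeta v$,
and the homomorphism to $Z$ is $\theta(g)g^{-1}$. We have inverted both
labels, as \eqref{action} requires; the proof of \cite[Proposition 6.9]{GR}
also uses $g\theta(g)^{-1}$. One may instead keep the original labels and
write the action as $(\eta^{-1}(E\otimes\alpha),\zeta\eta^{-1}(\varphi))$, as
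in \cite{BBG}. That map is the inverse of $\iota(a,\alpha^{-1},\zeta^{-1})$,
so the statement in that convention is Theorem \ref{main} for
$(\alpha^{-1},a)$ and $\zeta^{-1}$.
\end{remark}

\begin{remark}
The index set is also written $H^1_a(\Z/n,\Ad(G))$ in \cite{GR}. To compare
the two, fix a lift $\theta\in\Aut_n(G)$ of $a$, for instance the one
preserving a pinning. For $x\in\Ad(G)$, the equation $(x\theta)^n=1$ is the
cocycle condition $x\,\theta(x)\cdots\theta^{n-1}(x)=1$. Conjugating $x\theta$
by $y\in\Ad(G)$ replaces $x$ by the cohomologous cocycle $y^{-1}x\,\theta(y)$.
\end{remark}

\section{An example: duality for $\SL(r,\C)$}\label{example}

Let $G=\SL(r,\C)$ with $r>2$, let $n=2$, and let $a$ be the non-trivial outer
automorphism. A class $\alpha$ corresponds to a line bundle $L$ whose $r$th
power is trivial. In terms of a vector bundle $W$ of rank $r$,
$$
\iota(W,\varphi)=(W^*\otimes L,\;-\zeta\varphi^t).
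$$
An isomorphism $(W,\varphi)\cong\iota(W,\varphi)$ gives a non-degenerate
bilinear form on $W$ with values in $L$. The automorphism $T$ sends a
traceless endomorphism of $W$ to minus its adjoint. Step 1 of Proposition
\ref{converse} is then the familiar argument that, on a simple object, such a
form is symmetric or skew-symmetric. Proposition \ref{constant} takes the
place of the Gram--Schmidt process. In the symmetric case one can take
$\theta(g)=(g^t)^{-1}$. Then $G_\theta$ is the group of orthogonal similitudes
of determinant $1$, and $c(g)=gg^t$ is the multiplier. The condition
$c(F)=\alpha$ says that the form takes its values in $L$. The skew-symmetric
case leads in the same way to symplectic similitudes.

\end{document}
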